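\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\LS}{L^{\mathcal S}_\alpha}
\newcommand{\LA}{L^{\mathcal A}_\alpha}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\red}{red}

\title[Quantum modularity of multiple harmonic $q$-sums]{Quantum modularity and Borel summation of colored multiple harmonic $q$-sums at roots of unity}
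\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tasaka obtained the symmetric and the finite colored multiple zeta values as an analytic and an algebraic limit of multiple harmonic $q$-sums of level $N$ at roots of unity. We replace the analytic limit by an exact formula. For every $m$, the sum at $q=e^{2\pi i/m}$ is the Borel sum of an explicit resurgent series whose coefficients are linear combinations of symmetric values. The same combinations of finite values give the algebraic limit to all orders. The exact formula comes from a transformation law under $\mathrm{SL}_2(\Z)$ which holds for every level, every index and every root of unity. The coefficients of this law are holomorphic on a cut plane, and their expansions at the cusp are Borel summable and involve colored multiple zeta values.
\end{abstract}

\maketitle

\section{Introduction}

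Kaneko and Zagier attach to a tuple of positive integers a finite multiple zeta value, which is a collection of residues modulo primes, and a symmetric multiple zeta value, which is a combination of multiple zeta values modulo $\zeta(2)$. They conjecture that the two families obey the same relations (see \cite{Kan}). Bachmann, Takeyama and Tasaka \cite{BTT18} found a common source of both families, and Tasaka \cite{T} extended their construction to an arbitrary level $N$. For an \emph{index} $w=\binom{\eta_1,\ldots,\eta_r}{k_1,\ldots,k_r}$, where $k_j\in\Z_{>0}$ and $\eta_j$ lies in the group $\mu_N$ of $N$-th roots of unity, put
\[
z_m(w;q)=\sum_{m>n_1>\cdots>n_r>0}\ \prod_{j=1}^r\frac{\eta_j^{n_j}}{[n_j]_q^{k_j}},\qquad [n]_q=\frac{1-q^n}{1-q},
\]
and let $L_m(w)=z_m(w;1)$ be the truncated colored multiple zeta value. The main theorems of \cite{T} (Theorems 2.2, 3.8 and 4.2 there) concern a class $\alpha\in\Z/N\Z$. The analytic one states that
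\begin{equation}\label{eq:tasaka}
z_m(w;e^{2\pi i/m})=\LS(w)+O\Big(\frac{\log^Jm}{m}\Big)\qquad(m\to\infty,\ m\equiv\alpha \bmod N)
\end{equation}
for some $J$, where $\LS(w)$ is the symmetric colored multiple zeta value. The algebraic one states that the residues of $z_p(w;\zeta_p)$ modulo primes above $1-\zeta_p$ form the finite colored multiple zeta value $\LA(w)$. Here $\zeta_p$ is a primitive $p$-th root of unity and $p$ runs over the primes in the class $\alpha$.

Our purpose is to turn \eqref{eq:tasaka} into an identity, and to find such an identity at every root of unity. We construct explicit linear combinations of indices $w_0=w,w_1,w_2,\ldots$, depending on $\alpha$, such that
\begin{equation}\label{eq:intro}
z_m(w;e^{2\pi i/m})=m\int_0^\infty e^{-m\xi}\,\sum_{j\ge0}\LS(w_j)\frac{(2\pi i\xi)^j}{j!}\,d\xi
\end{equation}
for \emph{every} positive integer $m\equiv\alpha$ (Theorem \ref{thm:S}). The series under the integral converges for $|\xi|<2\pi/N$ and is continued analytically. It can be continued along every path which avoids $\frac{2\pi i}{N}\Z$. In particular $z_m(w;e^{2\pi i/m})$ has a complete expansion in powers of $1/m$ without logarithms, and the error in \eqref{eq:tasaka} is $O(1/m)$. The finite values of the same $w_j$ give the expansion of $z_p(w;\zeta_p)$ to any fixed order in $1-\zeta_p$ (Theorem \ref{thm:A}).

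For an arbitrary root of unity $q=e^{2\pi i\omega}$ and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$, we prove an exact formula which expresses the sums at $\omega$ by the sums at $\gamma\omega$ (Theorem \ref{thm:mod}). Its coefficients are holomorphic functions of $c\omega+d$ on a cut plane, multiplied by $N$-th roots of unity. In the language of \cite{Z,GZ}, the multiple harmonic $q$-sums of bounded weight form a vector-valued quantum modular form with a holomorphic cocycle. At the cusp $-d/c$, the coefficients are Borel sums of resurgent series built from colored multiple zeta values of level $Nc$ (Theorem \ref{thm:cusp}). Examples show that the error $O(1/m)$, the radius $2\pi/N$ for $N\geq2$, and the cut plane cannot be improved in general. The Kaneko--Zagier conjecture itself, and its level $N$ version in \cite{T}, are not settled here.

Let us describe the closest earlier work. Takeyama and Tasaka \cite{TT} refined the two limits of level one in another direction, by moving $q$ away from the root of unity; their analytic statement is again a limit. Closed formulas at $q=e^{2\pi i/m}$ are known for special indices and for special sums of indices \cite{BTT19,Mae}. Reciprocity laws with an analytic error term are known for cotangent sums \cite{BC} and for the $q$-Pochhammer symbol \cite{BD}, whose resurgence is studied, for example, in \cite{AM}. These results concern single sums and products, and we know of no published counterpart for general nested sums.

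Several ideas in the proofs come from elsewhere. We use the monodromization method of Buslaev and Fedotov \cite{BF}, from which Fedotov and Sandomirskiy \cite{FS} derived an exact renormalization formula for the matrix products of the Maryland model. The multiple integrals which arise are colored relatives of Takeyama's $\omega$-deformed multiple zeta values \cite{Tak}; see also Goncharov's quantum polylogarithms and their companion $q$-series \cite{Gon}. Finite and symmetric values of level one at non-positive integers were studied by Komori \cite{Kom}. Our description of $\LS$ by a connection matrix is close to Hirose's link \cite{Hir} between symmetric values and Bouillot's multitangent functions. The result \eqref{eq:tasaka} is used once, to identify a constant term.

The paper is arranged as follows. Section 2 states the transformation formula, and Section 3 proves it by means of a difference equation. Section 4 studies its coefficients at the cusp. Section 5 defines the $w_j$ and proves the refinements of the analytic and the algebraic limit. Section 6 contains the examples.

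\section{Multiple harmonic $q$-sums}

\subsection{Notations}
The level $N\ge1$ is fixed. We write $e(x)=e^{2\pi ix}$ and $\C'=\C\setminus(-\infty,0]$, and $\gamma_E$ is Euler's constant. Let $\cZ_M$ be the $\Q(\mu_M)$-algebra generated by $(\pi i)^{\pm1}$ and the convergent colored multiple zeta values $\lim_m L_m(w)$ of level $M$. It contains $\log M=\sum_{1\ne\xi\in\mu_M}\log(1-\xi)$.

A holomorphic function of $y$ on an open sector, such as $\pm\C'$ or a half-plane, is called \emph{moderate} if, for some $p$, it is $O(|y|^{-p})$ as $y\to0$ in every closed subsector.

\subsection{Multiple harmonic $q$-sums at roots of unity}
A family of sums which is stable under the whole modular group needs a second color. A \emph{letter} is a triple $\ell=(k,\rho,\sigma)$ with $k\in\Z_{>0}$ and $\rho,\sigma\in\frac1N\Z\cap[0,1)$. We put
\[
f_\ell(n,x)=\frac{e(\rho n+\sigma x)}{(1-e(x))^k}\qquad(n\in\Z,\ x\in\C).
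\]
This function decays exponentially as $\Im x\to-\infty$ and is bounded as $\Im x\to+\infty$. For a word $w=\ell_1\cdots\ell_r$ of \emph{depth} $r$, let $\wt(w)$, $\rho(w)$ and $\sigma(w)$ be the sums of the entries $k$, $\rho$ and $\sigma$ of its letters, and let $\max(w)$ be the largest $k$.

\begin{definition}
For $\omega=h/m\in\Q$ in lowest terms with $m>0$, set
\[
Z(\ell_1\cdots\ell_r;\omega)=\sum_{m>n_1>\cdots>n_r>0}\ \prod_{j=1}^rf_{\ell_j}(n_j,n_j\omega),\qquad Z(\emptyset;\omega)=1,
\]
and extend $Z$ linearly to linear combinations of words.
\end{definition}

We identify an index with the word whose letters are $(k_j,\rho_j,0)$, where $\eta_j=e(\rho_j)$. Then
\begin{equation}\label{eq:zZ}
z_m(w;e(\omega))=(1-e(\omega))^{\wt(w)}Z(w;\omega).
\end{equation}

\subsection{Transformation formula}
Fix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$ with $c>0$, and put $M=Nc$. For a word $u$, denote by $\rho'(u)$ and $\sigma'(u)$ the fractional parts of $a\rho(u)-b\sigma(u)$ and $d\sigma(u)-c\rho(u)$.

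\begin{theorem}\label{thm:mod}
There are moderate holomorphic functions $P(u;y)$, $Q(u;y)$ and, for $u\neq\emptyset$ and $1\le k\le\max(u)$, $B_k(u;y)$ of $y\in\C'$, indexed by words $u$, with the following property. Let
\[
B(u;y)=\sum_{k=1}^{\max(u)}B_k(u;y)\cdot\big(k,\rho'(u),\sigma'(u)\big),
\]
a linear combination of letters. For every word $w$ and every $\omega=h/m\in\Q$ with $y=c\omega+d>0$, we have
\begin{equation}\label{eq:mod}
\begin{aligned}
Z(w;\omega)=\sum_{w=u_0u_1\cdots u_{s+1}}&e\big(m\rho(u_0)+h\sigma(u_0)\big)\,P(u_0;y)\,Q(u_{s+1};y)\\
&\times Z\big(B(u_1;y)\cdots B(u_s;y);\gamma\omega\big),
\end{aligned}
\end{equation}
where $s\ge0$ and the words $u_1,\ldots,u_s$ are non-empty. Moreover $P(\emptyset;y)=Q(\emptyset;y)=1$, and $B_k(\ell;y)=y^{-k}$ for a letter $\ell$ of weight $k$.
\end{theorem}

\begin{remark}\label{rem:mod}
(1) The right side of \eqref{eq:mod} is $(c\omega+d)^{-\wt(w)}Z(w';\gamma\omega)$ plus terms of lower weight, where $w'$ arises from $w$ by replacing $(\rho,\sigma)$ with $(\rho',\sigma')$ in each letter. If $N\mid c$ and $w$ is an index, then only indices occur.

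(2) The conditions $c>0$ and $y>0$ lose nothing. The translation $\omega\mapsto\omega+1$ only replaces $\rho$ with $\rho+\sigma$ modulo $1$. For $y<0$, put $\ell^*=(k,-\rho\bmod1,\sigma)$ and $\gamma^*=\left(\begin{smallmatrix}-a&b\\c&-d\end{smallmatrix}\right)$. The substitution $n_j\mapsto m-n_j$ gives
\[
Z(w;\omega)=e\big(m\rho(w)+h\sigma(w)\big)Z(\ell_r^*\cdots\ell_1^*;-\omega),
\]
and the theorem applies to $\gamma^*$ at $-\omega$, with $\gamma^*(-\omega)=-\gamma\omega$.
\end{remark}

\section{A difference equation and its monodromy}

\subsection{A summation operator}
We consider functions $f(n,t)$ of $n\in\Z/M\Z$ and a complex variable $t$, and the shift $(Tf)(n,t)=f(n+1,t+1)$. Fix $v\in\C$ with $\Im v<0$, and let $\lambda:\C\to\R$ be the $\R$-linear form with $\lambda(1)=1$ and $\lambda(v)=0$. We identify a bounded interval $I$ with the strip $\lambda^{-1}(I)$, and put $I^+=I+[0,1]$.

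For open $I$, let $\cO(I)$ be the ring of functions which are holomorphic on this strip and have polynomial growth on its closed substrips. Let $\cO_0(I)$ be the ideal of those which decay exponentially as $\Im t\to-\infty$ on closed substrips. For $f\in\cO_0(I)$ define
\begin{equation}\label{eq:Sigma}
(\Sigma f)(n,t)=\frac1M\sum_{n'\in\Z/M\Z}\int_{\lambda(s)=\nu}K(t-s-n+n')f(n',s)\,ds,\qquad K(z)=\frac1{1-e(z/M)},
\end{equation}
where $\nu\in I$, $\nu<\lambda(t)<\nu+1$, and the line is oriented upwards. Put $W_{p,\delta}(Y)=e^{\delta Y}$ for $Y\le0$ and $W_{p,\delta}(Y)=(1+Y)^p$ for $Y\ge0$.

\begin{lemma}\label{lem:Sigma}
i) The operator $\Sigma$ maps $\cO_0(I)$ to $\cO_0(I^+)$, and $T\Sigma f-\Sigma f=f$.

ii) Given $p\geq 0$ and a closed substrip $S$ of $I^+$, there are a closed substrip $S'$ of $I$ and a constant $C$ such that, for $0<\delta\le\pi/M$, the bound $|f|\le W_{p,\delta}(\Im t)$ on $S'$ implies $|\Sigma f|\le C\delta^{-1}W_{p+1,\delta}(\Im t)$ on $S$.

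iii) If $\phi\in\cO(I^+)$ and $T\phi=\phi$, then $\phi$ is constant.
\end{lemma}

\begin{proof}
As long as $\lambda(z)$ stays away from $\Z$, we have $K(z)=O(\min(1,e^{2\pi\Im z/M}))$. Hence \eqref{eq:Sigma} converges, and it does not depend on $\nu$ by Cauchy's theorem. Finitely many values of $\nu$ suffice for $S$. With $Y=\Im t$, we find that $|\Sigma f|$ is at most a constant times
\[
\int_{-\infty}^YW_{p,\delta}(x)\,dx+\int_Y^\infty e^{-2\pi(x-Y)/M}W_{p,\delta}(x)\,dx.
\]
Since $W_{p,\delta}(x)\le e^{\delta(x-Y)}(1+x-Y)^pW_{p,\delta}(Y)$ for $x\ge Y$, this proves ii) and the first claim of i).

For $\lambda(t)\in I$, the integrals for $T\Sigma f$ and $\Sigma f$ have the same integrand, and we may take their lines just to the right and just to the left of $t$. The only pole in between is at $(n',s)=(n,t)$, with residue $Mf(n,t)/2\pi i$. This proves i).

In iii), $\phi$ extends to an entire $M$-periodic function of $t-n$ of polynomial growth, and such a function is constant.
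\end{proof}

\subsection{Non-commutative generating series}
We use formal series $X=\sum_wX(w)\,w$ with the concatenation product, $(XX')(w)=\sum_{w=uu'}X(u)X'(u')$. Analytic statements about a series refer to each of its coefficients. For $y\in\C'$ put $\tau=1/y$ and $\omega=(y-d)/c$, so that $\gamma\omega=(a-\tau)/c$, and define
\[
A(n,t)=1+\sum_\ell f_\ell\Big(n,\frac{yt-dn}c\Big)\,\ell.
\]
This series has period $M$ in $n$, and its poles lie in $t\in\tau\Z$. For $\omega=h/m$ we have
\begin{equation}\label{eq:prod}
\sum_wZ(w;\omega)\,w=A(m-1,m-1)\cdots A(2,2)A(1,1).
\end{equation}

Call $v$ \emph{admissible} if $\Im v<0$ and $\Im(yv)<0$. For $y\in\C'$ these $v$ form a non-empty open convex cone. For admissible $v$ we have $\beta:=\lambda(\tau)=\Im(yv)/(|y|^2\Im v)>0$, and each $A(\ell)$ lies in $\cO_0(I_l)$ for all $l\in\Z$, where $I_l=(l\beta,(l+1)\beta)$. By Lemma \ref{lem:Sigma} there is a unique series $F_l$ with
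\[
TF_l=AF_l,\qquad F_l(\emptyset)=1,\qquad F_l(w)\in\cO_0(I_l^+)\quad(w\ne\emptyset).
\]
It is given by $F_l(\ell w)=\Sigma\big(A(\ell)F_l(w)\big)$, and the equation continues it meromorphically to all $t\in\C$.

The shifts $(n,t)\mapsto(n+a,t+\tau)$ and $(n,t)\mapsto(n-c,t)$ change $(yt-dn)/c$ by $-b$ and by $d$. So they multiply $A(\ell)$ by $e(\rho'(\ell))$ and by $e(\sigma'(\ell))$. Uniqueness gives
\begin{equation}\label{eq:sym}
\begin{aligned}
F_{l+1}(w;n+a,t+\tau)&=e(\rho'(w))F_l(w;n,t),\\
F_l(w;n-c,t)&=e(\sigma'(w))F_l(w;n,t).
\end{aligned}
\end{equation}
The functions $P(u;y)$ and $Q(u;y)$ of Theorem \ref{thm:mod} are the coefficients of
\[
P=F_{-1}(0,0),\qquad Q=F_0(1,1)^{-1}.
\]

\begin{lemma}\label{lem:PQ}
The series $F_l$ do not depend on the admissible $v$. The series $P$ and $Q$ are holomorphic and moderate on $\C'$.
\end{lemma}

\begin{proof}
Let $t\in(0,1]$ be real. Then $F_0(\ell_1\cdots\ell_r;n,t)$ is a finite sum of $r$-fold integrals over $s_j=\nu_j+x_jv$, $x_j\in\R$, with small $\nu_1>\cdots>\nu_r>0$. The integrand is holomorphic in $(y,v)$. The $j$-th kernel decays exponentially as $\Im(s_j-s_{j-1})\to+\infty$, where $s_0=t$, and $A(\ell_j)$ does so as $\Im s_j\to-\infty$. All factors are bounded. So the integrand decays exponentially on $\R^r$, locally uniformly in $(y,v)$, and the integral is holomorphic in $(y,v)$. It does not change when $v$ is multiplied by a positive number, hence it is constant in $v$. This proves the independence of $v$ for $F_0$, and by \eqref{eq:sym} for all $F_l$. It also proves that $Q$ is holomorphic. The same argument with $t=0$ and small negative $\nu_j$ applies to $P$.

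A closed subsector of $\C'$ is a finite union of closed sectors on each of which one $v$ is admissible. Let $y$ be small in such a sector, so that $\beta>1$. Let $t$ lie in a closed substrip of $(-1,0)$ or $(0,1)$, and let $\ell$ have weight $k$. If $|yt|\le1/2$, then $(yt-dn)/c$ has distance at least $|yt|/c$ from $\Z$, and $A(\ell)=O(|y|^{-k})$. If $|yt|\ge1/2$, then $|\Im(yt)|$ and $\Im(yt)/(|y|\Im t)$ are bounded below by a positive constant. In both cases $|A(\ell)|\le C|y|^{-k}W_{0,\delta|y|}(\Im t)$ with fixed $C,\delta>0$. Lemma \ref{lem:Sigma} ii) now shows that $P(w)$ and $Q(w)$ are $O(|y|^{-\wt(w)-r})$ in depth $r$.
\end{proof}

\subsection{Monodromy}
Put $C_l=F_l^{-1}F_{l-1}$. This series is $T$-invariant, so it depends only on $t-n$.

\begin{lemma}\label{lem:C}
For $u\ne\emptyset$ and $l\in\Z$ we have
\begin{equation}\label{eq:C}
C_l(u;n,t)=\sum_{k=1}^{\max(u)}B_k(u;y)\,f_{(k,\rho'(u),\sigma'(u))}\Big(l,\ l\gamma\omega+\frac{t-n}c\Big).
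\end{equation}
Here $B_k(u;y)$ is a $\Q[y^{\pm1}]$-linear combination of products $Q(u';y)P(u'';y)$ in which $u'$ and $u''$ have smaller depth than $u$. For a letter of weight $k$ we have $B_k(\ell;y)=y^{-k}$.
\end{lemma}

\begin{proof}
The series $C_l$ also satisfy \eqref{eq:sym}, so it suffices to treat $l=0$. The series $C_0$ is holomorphic for $0<\lambda(t)<1$. For $|\lambda(t)|<\min(1,\beta)$ we write
\begin{equation}\label{eq:C0}
C_0=(TF_0)^{-1}AF_{-1}.
\end{equation}
The outer factors are holomorphic there, and $A$ has a pole only when $t=0$ and $c\mid n$. Hence $C_0(u;0,cx)$ has poles only at $x\in\Z$, of order at most $\max(u)$. These expressions also show that it tends to $0$ as $\Im x\to-\infty$ and has polynomial growth as $\Im x\to+\infty$.

By \eqref{eq:sym}, $e(-\sigma'(u)x)C_0(u;0,cx)$ is a function of $z=e(x)$. It vanishes at $z=\infty$. Its singularity at $z=0$ is removable, because $\sigma'(u)<1$. It is therefore a polynomial in $1/(1-z)$ of degree at most $\max(u)$ without constant term. This is \eqref{eq:C}.

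The $B_k$ are determined by the polar part of \eqref{eq:C0} at $(n,t)=(0,0)$. Put $\partial=\frac c{2\pi i}\frac{d}{dt}$. For $\ell=(k,\rho,\sigma)$ we have
\[
\partial A(\ell)=y\big(kA((k+1,\rho,\sigma))+(\sigma-k)A(\ell)\big).
\]
Thus $\partial A=y\mathsf DA$, where $\mathsf D$ is a derivation which sends each letter to a $\Q$-linear combination of letters. The series $X=\partial F_l-y\mathsf DF_l$ satisfies $TX=AX$ and has all coefficients in $\cO_0(I_l^+)$. It vanishes by Lemma \ref{lem:Sigma} iii) and induction on the depth. Hence $\partial^jF_l^{\pm1}=y^j\mathsf D^jF_l^{\pm1}$.

Now expand \eqref{eq:C0} and \eqref{eq:C} in powers of $2\pi it/c$. The Taylor coefficients of the outer factors of \eqref{eq:C0} are $y^j\mathsf D^jQ/j!$ and $y^j\mathsf D^jP/j!$, and the Laurent coefficients of $A(0,t)$ lie in $\Q[y^{\pm1}]$. Each term of the polar part takes one letter from $A$. Comparing the polar parts gives the remaining claims.
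\end{proof}

\subsection{Connection with multiple harmonic $q$-sums at roots of unity}

\begin{proof}[Proof of Theorem \ref{thm:mod}]
By Lemmas \ref{lem:PQ} and \ref{lem:C}, only \eqref{eq:mod} remains to be proved. Put $H=ah+bm$ and $D=ch+dm>0$. Then $\gamma\omega=H/D$ in lowest terms, and $m=D\tau$. As meromorphic functions of $s$,
\begin{align*}
A(m-1,m-1+s)\cdots A(1,1+s)F_0(1,1+s)&=F_0(m,m+s)\\
&=(F_{D-1}C_{D-1}\cdots C_1)(m,m+s).
\end{align*}
Every factor at the two ends is regular at $s=0$. Indeed $\lambda(m)=D\beta\in I_{D-1}^+$, we have $n\omega\notin\Z$ for $0<n<m$, and $l\gamma\omega\notin\Z$ for $0<l<D$. By \eqref{eq:prod},
\begin{equation}\label{eq:main}
\sum_wZ(w;\omega)\,w=F_{D-1}(m,m)\cdot(C_{D-1}\cdots C_1)(0,0)\cdot Q.
\end{equation}
By \eqref{eq:C}, the coefficient of $u$ in the middle factor is the sum of $Z(B(u_1;y)\cdots B(u_s;y);\gamma\omega)$ over all factorizations $u=u_1\cdots u_s$ into non-empty words. For the first factor we use \eqref{eq:sym} and $m-aD=-cH$:
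\begin{align*}
F_{D-1}(u;m,m)&=e(D\rho'(u))F_{-1}(u;-cH,0)\\
&=e\big(D\rho'(u)+H\sigma'(u)\big)P(u;y)=e\big(m\rho(u)+h\sigma(u)\big)P(u;y).
\end{align*}
So \eqref{eq:mod} is the coefficient of $w$ in \eqref{eq:main}.
\end{proof}

\section{Asymptotic formula at the cusps}

\subsection{Borel summation}
Let $\cG$ be the ring of holomorphic functions $\phi$ on $\C'$ which have an expansion $\sum\phi_jy^j$ in the following sense: for every $\theta<\pi$ there is a constant $C$ with
\begin{equation}\label{eq:gevrey}
\Big|\phi(y)-\sum_{j<J}\phi_jy^j\Big|\le C^{J+1}J!\,|y|^J\qquad(J\ge0,\ |\arg y|\le\theta,\ |y|\le1).
\end{equation}
The radius $1$ can be replaced with any other at the cost of changing $C$. The \emph{Borel transform} of $\phi$ is $\hat\phi(\xi)=\sum\phi_j\xi^j/j!$.

Let $H_\pm$ be the half-plane $\pm\Im\tau>0$, where $\tau=1/y$ as before. We write $\phi\approx\psi$ on $H_\pm$ if, on each closed subsector, $\phi-\psi=O(e^{-\delta/|y|})$ as $y\to0$ for some $\delta>0$. We use two classical theorems.

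\smallskip
\noindent(WN) (Watson and Nevanlinna; see \cite{Sok}.) If $\phi\in\cG$, then $\hat\phi$ converges near $0$ and continues analytically along $[0,\infty)$, and $\phi(1/\tau)=\tau\int_0^\infty e^{-\tau\xi}\hat\phi(\xi)\,d\xi$ for $\Re\tau>0$, with absolute convergence.

\smallskip
\noindent(RS) (Ramis and Sibuya; see \cite[Chapter XI]{HS}.) If $\phi$ and $\psi$ are holomorphic and moderate on $\C'$ and on $-\C'$ respectively, and $\phi\approx\psi$ on both $H_+$ and $H_-$, then $\phi\in\cG[y^{-1}]$.
\smallskip

We call $\phi\in\cG$ \emph{$M$-resurgent} if $\hat\phi$ continues analytically along every path which starts near $0$ and avoids $\frac{2\pi i}M\Z$. The radius of convergence of $\hat\phi$ is then at least $2\pi/M$.

\begin{theorem}\label{thm:cusp}
Each of the functions $P(u;y)$, $Q(u;y)$ and $B_k(u;y)$ is a polynomial in $y^{-1}$ and $\log y$ whose coefficients are $M$-resurgent elements of $\cG$. Its asymptotic expansion at $y=0$ lies in
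\[
\cZ_M((y))[\gamma_E-\log2\pi y].
\]
\end{theorem}

If $\gamma\omega\to-\infty$ through rational numbers with bounded denominators, then $\omega\to-d/c$, and each $Z(u;\gamma\omega)$ takes only finitely many values. Theorems \ref{thm:mod} and \ref{thm:cusp} therefore give the expansion of $Z(w;\omega)$ to all orders along such sequences, at every cusp. The rest of this section proves Theorem \ref{thm:cusp}.

\subsection{A second system of solutions}
Let $X$ be one of the series of Section 3, and let $X^*$ be the same series formed with the matrix $\gamma^*$ of Remark \ref{rem:mod}. For $y\in-\C'$ define
\[
\tilde X(\ell_1\cdots\ell_r;n,t;y)=\overline{X^*(\ell_1^*\cdots\ell_r^*;n,\bar t;-\bar y)},
\]
and define $\tilde B_k$ in the same way. This operation respects products, and $y\mapsto-\bar y$ preserves $H_+$ and $H_-$. Since $\overline{f_{\ell^*}(n,-\bar x)}=f_\ell(n,x)$, we have $\tilde A=A$. Thus $F_l$ and $\tilde F_l$ solve the same equation when $y\in H_\pm$.

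Let $\cR$ be the algebra of functions on $\C'$ generated by the entire functions of $y$, by $y^{-1}$ and $\log y$, and by the coefficients of $P$ and $Q$. Define $\tilde\cR$ on $-\C'$ in the same way with $\log(-y)$, $\tilde P$ and $\tilde Q$. All these functions are moderate. Let $\cQ_\pm$ be the ring of functions $g(e(\pm\tau/M))$ on $H_\pm$, with $g$ holomorphic on the unit disc.

By \eqref{eq:C} and $\Im\gamma\omega=-\Im\tau/c$, the products
\[
C_>=\cdots C_3C_2C_1\quad\text{on }H_+,\qquad C_<=C_{-1}C_{-2}C_{-3}\cdots\quad\text{on }H_-
\]
converge. In the band $|\Im t|\le\frac12|\Im\tau|$ they are holomorphic and uniformly $\approx1$. The same holds for $\tilde C_>$ and $\tilde C_<$.

\begin{lemma}\label{lem:stokes}
i) We have
\begin{align*}
\tilde F_0^{-1}F_0&=\tilde C_>^{-1}C_>,&\tilde F_{-1}^{-1}F_{-1}&=\tilde C_0^{-1}\tilde C_>^{-1}C_>C_0&&\text{on }H_+,\\
\tilde F_{-1}^{-1}F_{-1}&=\tilde C_<C_<^{-1},&\tilde F_0^{-1}F_0&=\tilde C_0\tilde C_<C_<^{-1}C_0^{-1}&&\text{on }H_-.
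\end{align*}

ii) The algebras $\cQ_\pm\cR$ and $\cQ_\pm\tilde\cR$ of functions on $H_\pm$ coincide.
\end{lemma}

\begin{proof}
i) Let $t\notin\Z+\Z\tau$. The product $\Pi_+=\cdots(T^2A)(TA)A$ converges on $H_+$, and $\Pi_-=(T^{-1}A)(T^{-2}A)\cdots$ converges on $H_-$. For $j,l>0$ we have
\begin{align*}
(T^{j-1}A)\cdots(TA)AF_0&=(T^jF_l)\,C_l\cdots C_1,\\
(T^{-1}A)\cdots(T^{-j}A)(T^{-j}F_{-l-1})&=F_{-1}C_{-1}\cdots C_{-l}.
\end{align*}
On $H_+$ let $l\to\infty$ in the first identity, and choose $j$ so that $t+j-l\tau$ stays in the strip $[\beta/2,\beta/2+1]$. The imaginary part of this point tends to $-\infty$, so $T^jF_l\to1$ by \eqref{eq:sym}. On $H_-$ treat the second identity in the same way, with the point $t-j+(l+1)\tau$. We obtain
\begin{equation}\label{eq:Pi}
\Pi_+F_0=C_>\quad\text{on }H_+,\qquad\Pi_-=F_{-1}C_<\quad\text{on }H_-.
\end{equation}
These identities also hold with tildes, and $\tilde\Pi_\pm=\Pi_\pm$. Eliminating $\Pi_\pm$ and using $F_{-1}=F_0C_0$ and $\tilde F_{-1}=\tilde F_0\tilde C_0$ gives i).

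ii) Let $\cR_r$ and $\tilde\cR_r$ be the subalgebras obtained by admitting only coefficients of depth at most $r$. We show $\cQ_\pm\cR_r=\cQ_\pm\tilde\cR_r$ by induction, the case $r=0$ being clear.

By \eqref{eq:C}, a coefficient of $C_>(0,t)$ or $C_<(0,t)$ is a finite sum of monomials in the $B_k$, multiplied by nested series in the functions $f_\ell(l,l\gamma\omega+t/c)$. The Taylor coefficients of these nested series at $t=0$ are holomorphic on $H_\pm$, have period $M$ in $\tau$, and are bounded as $\Im\tau\to\pm\infty$. So they lie in $\cQ_\pm$. The Laurent coefficients of $C_0(0,t)-1$ are linear in the $B_k$. The same statements hold with tildes.

Now take the constant terms at $t=0$, $n=0$ in i). By $T$-invariance, the left sides give $\tilde QQ^{-1}$ and $\tilde P^{-1}P$. By Lemma \ref{lem:C}, the coefficients of depth at most $r$ of these two series therefore lie in $\cQ_\pm\cR_{r-1}\tilde\cR_{r-1}$. This completes the induction.
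\end{proof}

\subsection{Summability}
By \eqref{eq:C}, the series $C_0$ tends exponentially fast to a series $C_\infty$ as $\Im t\to+\infty$. For $u\ne\emptyset$, the coefficient $C_\infty(u)$ is $\sum_kB_k(u;y)$ if $\sigma'(u)=0$, and it is $0$ otherwise. Put $\vartheta=(\log y)/2\pi i$ and $C_\infty^{\vartheta}=\exp(\vartheta\log C_\infty)$.

\begin{lemma}\label{lem:gevrey}
For every $n$, the coefficients of $C_\infty$, $C_\infty^{-\vartheta}Q$ and $F_{-1}(n,0)C_\infty^\vartheta$ lie in $(\cR\cap\cG)[y^{-1}]$.
\end{lemma}

\begin{proof}
The coefficients of $C_\infty$, $P$ and $Q$ lie in $\cR$. For the third series, we first check that those of $F_{-1}(n,0)$ do. Choose a representative $n\geq 0$. The difference equation gives
\[
F_{-1}(n,t)=A(n-1,t-1)\cdots A(0,t-n)F_{-1}(0,t-n),
\]
but we shall need the lemma only for $c\mid n$. In that case \eqref{eq:sym} shows directly that the coefficients of $F_{-1}(n,0)$ are those of $P$ multiplied by roots of unity. \emph{Accordingly, $n$ ranges over the multiples of $c$, both in the statement of the lemma and below.}

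On $H_+$ consider $E=\tilde F_{-1}^{-1}F_{-1}$, an $M$-periodic function of $t-n$. It is holomorphic at real points, because $F_{-1}$ and $\tilde F_{-1}$ are holomorphic at $t\in[0,1)$. By Lemma \ref{lem:stokes} i), it is thus holomorphic in the band $|\Im t|\le\frac12|\Im\tau|$. On the upper edge of the band $E\approx C_\infty$, and on the lower edge $E\approx\tilde C_\infty^{-1}$. The mean values of $E$ on the two edges agree, so $C_\infty\approx\tilde C_\infty^{-1}$. By the maximum principle, $E\approx C_\infty$ in the whole band.

On $H_-$ the same argument gives $\tilde F_0^{-1}F_0\approx C_\infty^{-1}\approx\tilde C_\infty$. Together with the two remaining identities of Lemma \ref{lem:stokes} i), we get
\begin{align*}
Q&\approx\tilde Q,&F_{-1}(n,0)&\approx\tilde F_{-1}(n,0)C_\infty&&\text{on }H_+,\\
Q&\approx C_\infty\tilde Q,&F_{-1}(n,0)&\approx\tilde F_{-1}(n,0)&&\text{on }H_-.
\end{align*}
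Let $\vartheta_1$ be the branch of $(\log y)/2\pi i$ on $-\C'$ which equals $\vartheta$ on $H_+=\{\Im y<0\}$. Then $\vartheta=\vartheta_1+1$ on $H_-$. On both half-planes we therefore have
\[
C_\infty\approx\tilde C_\infty^{-1},\qquad C_\infty^{-\vartheta}Q\approx\tilde C_\infty^{\vartheta_1}\tilde Q,\qquad F_{-1}(n,0)C_\infty^\vartheta\approx\tilde F_{-1}(n,0)\tilde C_\infty^{-\vartheta_1-1}.
\]
The lemma follows from (RS).
\end{proof}

\subsection{Continuation of the Borel transform}

\begin{lemma}\label{lem:res}
Every element of $\cR\cap\cG$ is $M$-resurgent.
\end{lemma}

\begin{proof}
We regard all functions as functions of $\tau$, and put $\kappa=2\pi i/M$. For $\psi$ moderate on $H_\pm$, let $J_\pm\psi(\xi)=\int_{\pm i}^\infty e^{\xi\tau}\psi\,d\tau$, taken along a non-horizontal ray in $H_\pm$ on which $e^{\xi\tau}$ decays. This function is holomorphic off the half-line $\mp i[0,\infty)$. Put $\mathcal J=J_+-J_-$.

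For $\psi\in\cR$ and $\Re\xi<0$, both rays can be turned onto the positive axis. So $\mathcal J\psi$ agrees with an entire function on the left half-plane. Likewise, for $\psi\in\tilde\cR$ it agrees with an entire function on the right half-plane.

Let $V$ be the space of functions on $\Re\xi>0$ spanned by the entire functions and by the $\mathcal J\psi(\xi+l\kappa)$ with $\psi\in\cR$ and $l\in\Z$. Define $\tilde V$ on $\Re\xi<0$ in the same way with $\tilde\cR$. For $\phi\in\cR\cap\cG$, invert the Laplace transform in (WN) and bend the contour to the left. This shows that $2\pi i\hat\phi-\mathcal J(\phi/\tau)$ agrees with an entire function for $\xi>0$. Hence $\hat\phi\in V$.

It now suffices to show that, through each interval of $i\R\setminus\kappa\Z$, elements of $V$ continue to elements of $\tilde V$, and conversely. Let $\psi\in\cR$, and take the interval between $-L\kappa$ and $-(L+1)\kappa$ with $L\ge0$. By Lemma \ref{lem:stokes} ii), on $H_+$ we can write
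\[
\psi=\sum_{l=0}^Le^{l\kappa\tau}\psi_l+e^{(L+1)\kappa\tau}\chi
\]
with $\psi_l\in\tilde\cR$ and $\chi$ moderate. For $\Re\xi\ne0$ it follows that
\[
\mathcal J\psi(\xi)-\sum_{l=0}^L\mathcal J\psi_l(\xi+l\kappa)=J_+\chi(\xi+(L+1)\kappa)-J_-\psi(\xi)+\sum_{l=0}^LJ_-\psi_l(\xi+l\kappa).
\]
The right side is holomorphic across the interval. On the right half-plane the left side is $\mathcal J\psi$ plus an entire function, and on the left half-plane it lies in $\tilde V$. This is the required continuation. For intervals on the positive imaginary axis use $H_-$ instead of $H_+$. For the converse, exchange $\cR$ and $\tilde\cR$.
\end{proof}

\subsection{The coefficients}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
By Lemma \ref{lem:C} it suffices to treat $P$ and $Q$. The first assertion follows from Lemma \ref{lem:gevrey} with $n=0$ and Lemma \ref{lem:res}.

For the second assertion let $y$ be purely imaginary, and put $\eps=2\pi|y|/M=\pm2\pi iy/M$. By \eqref{eq:Pi} we have $Q\approx\Pi_+(1,1)$ on $H_+$ and $P\approx\Pi_-(0,0)$ on $H_-$. A coefficient $S$ of either infinite product is a $\Q(\mu_M)$-linear combination of sums
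\begin{equation}\label{eq:qs}
\sum_{n_1>\cdots>n_r>0}\ \prod_{j=1}^r\xi_j^{n_j}g_j(n_j\eps),\qquad\xi_j\in\mu_M,\quad g_j(x)\in z\mathcal K,
\end{equation}
where $z=e^{-x}$ and $\mathcal K=\Q(\mu_M)[z,(1-z^M)^{-1}]$. We already know that $S$ has an asymptotic expansion $\sum_jp_j(\log\eps)\eps^j$ with polynomials $p_j$. Since $\log M$ and $(\pi i)^{\pm1}$ lie in $\cZ_M$, we must show that $p_j(X)\in\cZ_M[\gamma_E-X]$. We split \eqref{eq:qs} according to the $s$ with $n_s>n\ge n_{s+1}$, for an integer $n$. This writes it as a sum of products of a tail and a head. In what follows, $E$ is arbitrarily large.

\emph{Tails.} Let $\mathcal H$ be the $\mathcal K$-module generated by $z$ and the multiple polylogarithms $\sum_{n_1>\cdots>n_s>0}z^{n_1}\prod_j\xi_j^{n_j}n_j^{-k_j}$ with $s\geq1$, $k_j\ge1$ and $\xi_j\in\mu_M$. It is closed under $d/dx$. By partial fractions and integration by parts, it is also closed under $g\mapsto g^{(-1)}=-\int_x^\infty g$.

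Near $x=0$, each $g\in\mathcal H$ has a convergent expansion in $\cZ_M((x))[\log x]$. This follows by induction on the weight from the differential equations of the polylogarithms, since the constants of integration are shuffle regularized colored multiple zeta values (see \cite[\S3.3]{T}). In particular $g^{(J)}(x)=O_J(x^{-J-p}e^{-x/2})$ for $x>0$, with $p$ independent of $J$.

Define $c_j(\xi)\in\Q(\mu_M)$ by $\xi e^X/(1-\xi e^X)=\sum_{j\ge-1}c_j(\xi)X^j$. The Euler--Maclaurin formula, in its twisted form when $\xi\ne1$, reads
\[
\sum_{n'>n}\xi^{n'}g(n'\eps)=\xi^n\sum_{j=-1}^{J-1}c_j(\xi)\eps^jg^{(j)}(n\eps)+O\Big(\eps^{J-1}\int_{n\eps}^\infty|g^{(J)}|\Big).
\]
The error is $O(\eps^{-1-p}n^{-J})$, which is $O(\eps^E)$ when $n\ge\eps^{-1/3}$ and $J$ is large. Multiplying such an error by $g_j(n\eps)$ and summing over $n$ costs only a fixed power of $\eps$. By induction on $s$, the tail is therefore a finite sum of terms $\xi^n\eps^jg(n\eps)$ with $g\in\mathcal H$, up to $O(\eps^E)$, uniformly for $n\ge\eps^{-1/3}$. If also $n\le\eps^{-2/3}$, we may replace each $g$ with a truncation of its expansion at $0$.

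\emph{Heads.} For $n\le\eps^{-2/3}$ we may replace each $g_j$ with a truncated Laurent series. The head becomes a $\Q(\mu_M)[\eps^{\pm1}]$-linear combination of truncated colored sums with integer exponents. By the Euler--Maclaurin formula and induction on the depth, such a sum has an asymptotic expansion in the monomials $\xi^nn^l(\log n+\gamma_E)^j$. Its coefficients lie in $\cZ_M$. Indeed, non-positive exponents can be summed out by Faulhaber's formula, as in Section 5.1. For positive exponents, the constants of summation are harmonic regularized colored multiple zeta values (see \cite[\S2.4]{T}).

\emph{Matching.} Heads and tails are bounded by a fixed power of $1/\eps$. Hence, for $M\mid n$ and $\eps^{-1/3}\le n\le\eps^{-2/3}$,
\[
S=\sum_{j,l}p_{j,l}(\log n+\gamma_E,\ \log n\eps)\,\eps^jn^l+O(\eps^E),
\]
where the sum is finite and the $p_{j,l}$ are polynomials over $\cZ_M$. Take $\eps=n^{-1/\theta}$ with $\theta\in(1/3,2/3)$ irrational, and let $n\to\infty$. Then $\eps^jn^l=\eps^{j-\theta l}$ is an integral power of $\eps$ only if $l=0$. Comparing with the known expansion of $S$, we get
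\[
p_j(X)=p_{j,0}(\gamma_E-\theta X,\ (1-\theta)X)\qquad(j<E).
\]
This identity is polynomial in $\theta$, so it also holds for $\theta=1$. Thus $p_j(X)\in\cZ_M[\gamma_E-X]$.
\end{proof}

\section{Finite and symmetric colored multiple zeta values}

\subsection{Definition}
Fix $\alpha\in\Z/N\Z$. Let $L_*(w;X)$ be the polynomial with $L_m(w)=L_*(w;\log m+\gamma_E)+o(1)$. Following \cite{T}, the symmetric value of an index is
\begin{align*}
\LS(w)=\sum_{j=0}^r&(-1)^{k_1+\cdots+k_j}(\eta_1\cdots\eta_j)^\alpha\\
&\times L_*\Big(\tbinom{\bar\eta_j,\ldots,\bar\eta_1}{k_j,\ldots,k_1};\tfrac{\pi i}2\Big)L_*\Big(\tbinom{\eta_{j+1},\ldots,\eta_r}{k_{j+1},\ldots,k_r};-\tfrac{\pi i}2\Big).
\end{align*}
For invertible $\alpha$, the finite value $\LA(w)$ is the collection of the residues of $L_p(w)$ modulo a prime above $p$, for almost all primes $p\equiv\alpha$. We extend $L_m$, $\LS$ and $\LA$ linearly over $\Q(\mu_N)$, with the value $1$ at the empty index.

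Let $\mathcal P$ be the $\Q(\mu_N)$-algebra spanned by the functions $\eta^nt^{-k}$ with $\eta\in\mu_N$ and $k\in\Z$. We regard tuples of elements of $\mathcal P$ as multilinear symbols, and an index as the tuple $(\eta_1^nt^{-k_1},\ldots,\eta_r^nt^{-k_r})$.

Suppose that a tuple $(f_1,\ldots,f_r)$ of monomials has an entry with $k\le0$, and let $f_j$ be the first one. There is a unique $g\in\mathcal P$ which is polynomial in $t$ and satisfies $f_j=Tg-g$ and $g(1,1)=0$. We replace the tuple with
\begin{equation}\label{eq:rule}
(\ldots,f_{j-1}\,g,f_{j+1},\ldots)-(\ldots,f_{j-1},(Tg)f_{j+1},\ldots).
\end{equation}
For $j=1$ the first term means $g(\alpha,0)(f_2,\ldots,f_r)$, and for $j=r$ the second term is omitted. This is Faulhaber's summation over $n_j$, with $m$ replaced by $0$ and $\eta^m$ by $\eta^\alpha$ at the upper limit. Each step lowers the depth. Iterating it gives a linear map $\red_\alpha$ from tuples to linear combinations of indices.

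\begin{definition}
For an index $w$, expand in powers of $\hbar$ and define $w_0,w_1,\ldots$ by
\[
\sum_{j\ge0}w_j\hbar^j=\red_\alpha\Big(\eta_1^n\Big(\frac{e^\hbar-1}{e^{\hbar t}-1}\Big)^{k_1},\ \ldots,\ \eta_r^n\Big(\frac{e^\hbar-1}{e^{\hbar t}-1}\Big)^{k_r}\Big).
\]
\end{definition}

We have $w_0=w$. Each $w_j$ is a $\Q(\mu_N)$-linear combination of indices whose weight and depth do not exceed those of $w$.

\subsection{The analytic limit}

\begin{theorem}\label{thm:S}
Let $w$ be an index and $\alpha\in\Z/N\Z$. The series
\[
\hat z_\alpha(w;\xi)=\sum_{j\ge0}\LS(w_j)\frac{(2\pi i\xi)^j}{j!}
\]
converges for $|\xi|<2\pi/N$ and continues analytically along every path which avoids $\frac{2\pi i}N\Z$. For every positive integer $m\equiv\alpha\bmod N$ we have
\[
z_m(w;e^{2\pi i/m})=m\int_0^\infty e^{-m\xi}\,\hat z_\alpha(w;\xi)\,d\xi.
\]
Moreover, there is a constant $C$ such that for all these $m$ and all $J\ge0$,
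\[
\Big|z_m(w;e^{2\pi i/m})-\sum_{j<J}\LS(w_j)\Big(\frac{2\pi i}m\Big)^j\Big|\le\frac{C^{J+1}J!}{m^J}.
\]
\end{theorem}

From now on $\gamma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, so that $M=N$ and $y=\omega$. To identify the coefficients, we construct one multilinear form which has both $z_m$ and $\LS$ among its values. Take $v=-i$, so that $\lambda(t)=\Re t$. Let $\cM$ be the ring of functions $f(n,t)$ which are holomorphic for $|\Re t|<1$, $t\ne0$, and have polynomial growth on each set $\{|\Re t|\le1-\delta,\ |t|\ge\delta\}$. A family in $\cM$ or $\cO(I)$ is called \emph{bounded} if the growth bounds hold uniformly in the family.

\begin{lemma}\label{lem:Lambda}
There are multilinear forms $\Lambda:\cM^r\to\C$ $(r\geq0)$ with the following properties.

i) They are bounded on bounded families.

ii) $\Lambda\circ\red_\alpha=\Lambda$ on tuples of elements of $\mathcal P$.

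iii) For $0<y\le1/2$ we have $\Lambda(A(\ell_1),\ldots,A(\ell_r))=\big(F_{-1}(\alpha,0)Q\big)(\ell_1\cdots\ell_r)$.
\end{lemma}

\begin{proof}
Let $I=(0,1)$ or $(-1,0)$. Subtract $(1+e(-s/4))^{-1}$ from the kernel in \eqref{eq:Sigma}. The new kernel has the same poles for $s$ in the strip $I$, and it decays exponentially in the distance of $\Im s$ from the segment between $0$ and $\Im t$. As in Lemma \ref{lem:Sigma}, we get a linear right inverse $\cO(I)\to\cO(I^+)$ of $T-1$ which preserves bounded families.

Let $U$ be an upper unitriangular matrix over $\cM$, with rows and columns $0,\ldots,r$. By the preceding paragraph and Lemma \ref{lem:Sigma} iii), there are unique unitriangular solutions of $T\Phi_\pm=U\Phi_\pm$ such that $\Phi_+$ has entries in $\cO((0,2))$, $\Phi_-$ has entries in $\cO((-1,1))$, and $\Phi_+(1,1)=\Phi_-(\alpha,0)=1$.

The matrix $\Psi=\Phi_-^{-1}\Phi_+=\Phi_-^{-1}U^{-1}T\Phi_+$ has entries in $\cM$ and is $T$-invariant. So it extends to an $N$-periodic holomorphic function of $t-n$ in the lower half-plane, with polynomial growth as $\Im t\to-\infty$. Its Fourier expansion shows that
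\[
\Lambda(U):=\lim_{\Im t\to-\infty}\Psi(n,t)=\frac1N\sum_{n\in\Z/N\Z}\int_{-1/2}^{1/2}\Psi(n,x-i)\,dx.
\]
Define $\Lambda(f_1,\ldots,f_r)$ as the $(0,r)$ entry of $\Lambda(U)$ for $U=1+\sum_jf_jE_{j-1,j}$, where the $E_{p,p'}$ are the matrix units. This is multilinear, and the integral proves i).

The entries of $\Phi_\pm$ are sums, over increasing chains of row numbers, of multilinear expressions in the entries of $U$ along the chain. Products, inverses and limits preserve this shape. Hence, for every $U$,
\begin{equation}\label{eq:chain}
\Lambda(U)_{p,p'}=\sum_{p=p_0<\cdots<p_s=p'}\Lambda(U_{p_0,p_1},\ldots,U_{p_{s-1},p_s}).
\end{equation}

For ii), let $U=1+\sum f_jE_{j-1,j}$, and let $f_j=Tg-g$ as in \eqref{eq:rule}. Put $G=1-gE_{j-1,j}$. Then
\[
U':=(TG)UG^{-1}=U-f_jE_{j-1,j}+f_{j-1}g\,E_{j-2,j}-(Tg)f_{j+1}E_{j-1,j+1},
\]
where terms with subscripts out of range are omitted. The solutions for $U'$ are $G\Phi_+$ and $G\Phi_-G(\alpha,0)^{-1}$, so $\Lambda(U')=G(\alpha,0)\Lambda(U)$. By \eqref{eq:chain}, the $(0,r)$ entry of this identity says that $\Lambda$ respects the rule \eqref{eq:rule}.

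For iii), note that the map which sends a series $X$ to the matrix $(X(\ell_{p+1}\cdots\ell_{p'}))_{p\le p'}$ is multiplicative. If $U$ is the image of $A$, then $\Phi_+$ and $\Phi_-$ are the images of $F_0Q$ and $F_{-1}F_{-1}(\alpha,0)^{-1}$. So $\Psi$ is the image of $F_{-1}(\alpha,0)C_0^{-1}Q$, and $C_0\to1$ as $\Im t\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S}]
Put
\[
\phi(y)=(1-e(y))^{\wt(w)}\big(F_{-1}(\alpha,0)Q\big)(w)\qquad(y\in\C').
\]
By \eqref{eq:sym} we have $F_{-1}(u;\alpha,0)=e(\alpha\rho(u))P(u;y)$. For $\omega=1/m$ the number $\gamma\omega$ is an integer, so only $s=0$ contributes to \eqref{eq:mod}. With \eqref{eq:zZ} this gives
\begin{equation}\label{eq:interp}
z_m(w;e^{2\pi i/m})=\phi(1/m)\qquad(m\ge1,\ m\equiv\alpha).
\end{equation}
Write $F_{-1}(\alpha,0)Q=\big(F_{-1}(\alpha,0)C_\infty^\vartheta\big)\big(C_\infty^{-\vartheta}Q\big)$. Since $c=1$, Lemma \ref{lem:gevrey} applies with $n=\alpha$ and shows that $\phi\in(\cR\cap\cG)[y^{-1}]$.

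It remains to find the expansion of $\phi$. Let $0<y\le1/2$ and $\hbar=2\pi iy$. By Lemma \ref{lem:Lambda} iii), we have $\phi(y)=\Lambda(g_1,\ldots,g_r)$ with
\[
g_j=\eta_j^n\Big(\frac{e^\hbar-1}{e^{\hbar t}-1}\Big)^{k_j}=\frac{\eta_j^n}{t^{k_j}}\Big(\frac{e^\hbar-1}\hbar\Big)^{k_j}\Big(\frac{\hbar t}{e^{\hbar t}-1}\Big)^{k_j}.
\]
For $|\Re t|<1$ we have $|\Im(\hbar t)|\le\pi$. On the strip $|\Im x|\le\pi$, the Taylor remainder of order $J$ of $(x/(e^x-1))^k$ is $O(|x|^J(1+|x|)^k)$. Hence $g_j$ equals its expansion in $\hbar$ up to degree $J-1$, plus $\hbar^J$ times a bounded family in $\cM$. Lemma \ref{lem:Lambda} i) and ii) give
\[
\phi(y)=\sum_{j<J}\Lambda(w_j)\hbar^j+O(y^J).
\]
Take $J=1$ and compare \eqref{eq:interp} with \eqref{eq:tasaka}. We find $\Lambda(w)=\LS(w)$, and this holds for every index $w$. So the expansion of $\phi$ is $\sum_{j\ge0}\LS(w_j)(2\pi iy)^j$.

This series has no negative powers, hence $\phi\in\cR\cap\cG$, and $\hat\phi=\hat z_\alpha(w;\cdot)$. The theorem now follows from Lemma \ref{lem:res}, (WN), \eqref{eq:gevrey} and \eqref{eq:interp}.
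\end{proof}

\subsection{The algebraic limit}
For a prime $p$ put $\hbar_p=-\sum_{0<j<p}(1-\zeta_p)^j/j$, a truncation of the series for $\log\zeta_p$.

\begin{theorem}\label{thm:A}
Let $w$ be an index, $\alpha\in(\Z/N\Z)^\times$ and $J\ge1$. For all sufficiently large primes $p\equiv\alpha\bmod N$, we have in $\Z_{(p)}[\mu_{pN}]$
\[
z_p(w;\zeta_p)\equiv\sum_{j<J}L_p(w_j)\,\hbar_p^{\,j}\pmod{(1-\zeta_p)^J}.
\]
The right side depends only on the residues of the $L_p(w_j)$ modulo $p$, which are the residues defining $\LA(w_j)$.
\end{theorem}

\begin{proof}
We have $[n]_q/n=\sum_{j\ge0}\frac1{j+1}\binom{n-1}j(q-1)^j$, a unit of $\Q[n][[q-1]]$. The expansion of $(n/[n]_q)^k$ in powers of $\hbar=\log q$ is an identity in this ring. Modulo $(q-1)^J$ it involves only finitely many denominators. For large $p$ we may therefore put $q=\zeta_p$ in it and sum over $p>n_1>\cdots>n_r>0$.

This gives the congruence, except that the tuples have not yet been reduced. Here $L_p(f_1,\ldots,f_r)$ means $\sum_{p>n_1>\cdots>n_r>0}\prod_jf_j(n_j,n_j)$. If $f_j=Tg-g$, then the sum over $n_j$ telescopes, and $g(p,p)\equiv g(\alpha,0)\bmod p$. So $L_p$ respects the rule \eqref{eq:rule} modulo $p$. Finally, $(1-\zeta_p)^J$ divides $p$ when $p>J$.
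\end{proof}

\section{Examples}

\subsection{The first correction term}
Since $\frac{e^\hbar-1}{e^{\hbar t}-1}=\frac1t\big(1+\frac{1-t}2\hbar+\cdots\big)$, we have
\[
w_1=\frac{\wt(w)}2\,w-\sum_{j=1}^r\frac{k_j}2\red_\alpha\binom{\eta_1,\ldots,\eta_j,\ldots,\eta_r}{k_1,\ldots,k_j-1,\ldots,k_r}.
\]
For $w=\binom11$ this gives $\LS(w_1)=(1-\pi i)/2$, in agreement with
\[
z_m(w;e^{2\pi i/m})=\frac{m-1}2(1-e^{2\pi i/m})=-\pi i+\frac{\pi^2+\pi i}m+\cdots.
\]
So the error $O(1/m)$ is best possible.

\subsection{The radius of convergence}
Let $N\ge2$, $\eta=e(1/N)$, $\alpha\ne0$ and $w=\binom\eta1$. For $j\ge2$ one finds
\[
\red_\alpha(\eta^nt^{j-1})=(1-\eta^\alpha)\operatorname{Li}_{1-j}(\eta)=(1-\eta^\alpha)(j-1)!\sum_{l\in\Z}\big(2\pi i(l-1/N)\big)^{-j}.
\]
The coefficient of $\hbar^j$ in $\frac\hbar{e^\hbar-1}\sum_l\LS(w_l)\hbar^l$ is this number times the coefficient of $x^j$ in $x/(e^x-1)$. For even $j$, its absolute value is therefore of the exact order $(j-1)!\,(N/4\pi^2)^j$. Multiplication by an invertible convergent series does not change the radius of convergence of a Borel transform. Hence $\hat z_\alpha(w;\xi)$ has radius exactly $2\pi/N$, and the expansion in $1/m$ diverges for every $m$.

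\subsection{The cut}
Let $N=2$ and $\ell=(1,\frac12,0)$. The constant term of \eqref{eq:C0} at $(n,t)=(0,0)$ gives $P(\ell;y)+Q(\ell;y)=-\frac12$. For coprime $h,m>0$ with $m$ odd, Theorem \ref{thm:mod} reads
\[
\sum_{n=1}^{m-1}\frac{(-1)^n}{1-e(nh/m)}-\frac mh\sum_{l=1}^{h-1}\frac{e(-lm/2h)}{1-e(-lm/h)}=2Q(\ell;h/m)+\frac12.
\]
By Lemma \ref{lem:stokes} i), on $H_+$ we have
\[
Q(\ell;y)-\tilde Q(\ell;y)=2\tau\sum_{l\ge1}\frac{x^l}{1-x^{2l}},\qquad x=e(\tau/2).
\]
The last series has integer coefficients and radius of convergence $1$. It is not a rational function, because it has the order $(1-x)^{-1}\log\frac1{1-x}$ as $x\to1^-$. By the P\'olya--Carlson theorem, the unit circle is its natural boundary. Since $\tilde Q$ is holomorphic on the negative axis, $Q(\ell;y)$ does not extend holomorphically to any point of the cut. Thus the domain $\C'$ in Theorem \ref{thm:mod} cannot be enlarged in general.

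\end{document}
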